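# Nonholonomic constraints and passive interconnections are limits of holonomic Lagrangian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every linear nonholonomic constraint, and more generally every Dirac interconnection of regular Lagrangian systems given by a distribution and a two-form, is a limit of potential interactions with one additional particle moving in a plane. The potentials tend to zero uniformly. They do not depend on the Lagrangian, the external forces or the initial data. This answers the question whether nonholonomic constraints arise as limits of holonomic Lagrangian systems. More generally, every passive nonlinear coupling with $r$ internal states is such a limit with $r+2$ hidden degrees of freedom, and we determine exactly how much hidden energy is needed. For $r=0$ the number two is optimal.

## 1. Introduction

### 1.1 The problem

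All data are smooth unless stated otherwise. For a Lagrangian $L$ on a manifold $Q$, write $[L]=\frac{d}{dt}\frac{\partial L}{\partial v}-\frac{\partial L}{\partial q}$.

Jacobs and Yoshimura [JY] interconnect systems with constraint distributions $\Delta_i\subset TQ_i$ by forming the Dirac structure $(\bigoplus_i D_{\Delta_i})\boxtimes D_{\rm int}$. Their interaction structures $D_{\rm int}$ are given by a distribution $\Sigma_Q$ and a two-form $B$ on $Q=\prod_i Q_i$. When $\Sigma=(\bigoplus_i\Delta_i)\cap\Sigma_Q$ has constant rank, the interconnected system is

$$\dot q\in\Sigma,\qquad [L]-i_{\dot q}B\in\Sigma^\circ, \tag{1}$$

where $\Sigma^\circ$ is the annihilator of $\Sigma$. For $B=0$ these are the Lagrange–d'Alembert equations.

Equations (1) conserve energy. In general they do not follow from Hamilton's principle, because $\Sigma$ need not be integrable and $B$ need not be closed. So it is not clear that they are idealizations of any ordinary conservative mechanism. Jagla, Bloch and Rojo [JBR, §III] describe this in 2026 as a fundamental problem:

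> "can the NHC [nonholonomic constraint] be obtained from a limiting behavior of a Lagrangian, holonomic system? In general terms, this is still an open question."

### 1.2 Previous results

* Holonomic constraints are limits of stiff potentials (Rubin and Ungar [RU]).
* Nonholonomic constraints are limits of strong *friction*. This was asked by Carathéodory [Ca] and proved by Brendelev [Br] and Karapetyan [Ka]; see also Eldering [El]. The approximating systems are not conservative.
* Large inertia is a conservative mechanism, but it leads to the vakonomic equations instead of (1) (Kozlov [Ko]).
* Bloch and Rojo [BR] proposed a realization of the Chaplygin sleigh by coupling it to an infinite-dimensional field. See [El, §1.1] on the question of convergence.
* For special systems, the nonholonomic trajectories are among those of a different, specially constructed Lagrangian [BFM, BM]. Tao [Ta] characterized the compact nonsingular flows that embed in a potential well. These constructions depend on the whole flow. They do not produce a coupling that can be attached to a given system.
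* Dissipation can be modelled by oscillator baths [Zw]. Sandberg, Delvenne and Doyle [SDD] proved that a linear system is passive exactly when it is a limit of linear lossless systems. The dimensions of these tend to infinity. They also give low-order nonlinear approximants, which conserve energy but are not constructed as Lagrangian systems. They raise the problem of lossless approximation with fixed energy and a fixed number of states.

### 1.3 Results

A **host** is a pair $(L,f)$. Here $L\in C^\infty(TQ)$ has positive definite Hessian in the velocities, and $f(t,q,v)\in T_q^*Q$ is an external force.

A **coupling** $\mathcal C$ consists of a subbundle $\Sigma\subset TQ$, an integer $r\ge0$, and maps $\varphi(q,v,x)\in\mathbb R^r$ and $h(q,v,x)\in T^*_qQ$ defined on $\Sigma\times\mathbb R^r$. Attaching it to a host gives

$$\dot q\in\Sigma,\qquad [L]-f-h(q,\dot q,x)\in\Sigma^\circ,\qquad \dot x=\varphi(q,\dot q,x),\quad x(0)=0. \tag{2}$$

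Following Willems [Wi], the **available energy** of $\mathcal C$ is

$$e(\mathcal C)=\sup\int_0^T\langle h(q,\dot q,x),\dot q\rangle\,dt\in[0,\infty].$$

The supremum is over all $T\ge0$ and all paths tangent to $\Sigma$ for which $x$ exists on $[0,T]$.

The interconnection (1) has $r=0$ and $e=0$. The same holds for every smooth friction law. A component with a storage function $S(x)\geq 0$ satisfying $\dot S\le-\langle h,\dot q\rangle$ has $e\le S(0)$. This includes input-state-output port-Hamiltonian components whose energy is bounded below.

**Definition.** A **realization** of $\mathcal C$ is a sequence of potentials $V_k\ge0$ on $Q\times\mathbb R^{m_k}$ with the following property. Take any host, any $T>0$, and any compact set of initial data in $\Sigma$ whose solutions of (2) exist on $[0,T]$. Let $(q_k,y_k)$ solve

$$[L]=f-d_qV_k,\qquad \ddot y=-\nabla_yV_k,\qquad y(0)=\dot y(0)=0, \tag{3}$$

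with the same initial $(q,\dot q)$. Then for large $k$ these solutions exist on $[0,T]$, and $(q_k,\dot q_k)\to(q,\dot q)$ uniformly in time and in the initial data.

For $f=0$, equations (3) are the Euler–Lagrange equations of the unconstrained autonomous Lagrangian

$$L(q,\dot q)+\tfrac12|\dot y|^2-V_k(q,y).$$

One sequence $V_k$ must serve all hosts.

**Theorem A.** For every subbundle $\Sigma\subset TQ$ and every two-form $B$, the interconnection (1) has a realization with $m_k=2$ and $0\le V_k\le 1/k$. Moreover $(y_k,\dot y_k)\to0$ uniformly, and $V_k(\cdot,0)$ is constant.

**Theorem B.** Every coupling with $e(\mathcal C)<\infty$ has a realization with
$$m_k=r+2,\qquad 0\le V_k\le e(\mathcal C)+1/k .$$
Conversely, every realization of a coupling, with any dimensions $m_k$, satisfies
$$\liminf_{k\to\infty}\ \sup_qV_k(q,0)\ge e(\mathcal C).$$

Thus a coupling can be realized with vanishing initial hidden energy if and only if it is passive from its initial state, that is, $e(\mathcal C)=0$.

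**Theorem C.** Linear friction $h=-v$ on $Q=\mathbb R$ has no realization with $m_k\le1$ and $\sup V_k\to0$. Hence the number two in Theorem B cannot be lowered when $r=0$.

Theorem A also has a purely geometric form.

**Corollary.** Let $(Q,g)$ be Riemannian and $\Sigma\subset TQ$ a subbundle. There are metrics $g_k$ on $Q\times\mathbb R^2$, converging uniformly to the product metric, with the following property. For each unit $v\in\Sigma_q$, the $g_k$-geodesic starting at $(q,0)$ with velocity $(v,0)$ converges to $(q(t),0)$, where $q(t)$ is the nonholonomic trajectory of $L=\frac12|v|_g^2$. The convergence is in $C^1$ on every interval $[0,T]$ on which $q(t)$ exists.

### 1.4 The mechanism

The hidden particle $y=(z,w)$ travels along a narrow channel in the $z$-direction. The coordinate $z$ serves as a clock.

At many short *gates*, a term depending on $q$ excites the transverse oscillation $w$. The recoil gives the host a prescribed impulse, which need not be a gradient. After each gate the channel widens by a fixed factor. This cools the oscillation adiabatically, so it can be used again. One oscillator thereby replaces a whole bath.

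The gates respond to $q$ and to the particle's energy $E$, but not to $\dot q$. However, an impulse $I$ changes $E$ by about $-\dot q\cdot I$. Commutators of such impulses therefore produce any dependence on $\dot q$.

The use of commutators follows standard methods of control theory [SL, ABS]. The hierarchy of scales is in the spirit of Nash [Na]. An auxiliary variable that supplies energy appears in [SDD]. Lemma 5 is the classical adiabatic invariance of the action, and Lemma 7 is a uniform version of the friction limit [Br, Ka, El]. We include proofs of both.

## 2. The Euclidean theorem

An **$R$-system** on $\mathbb R^d$ is a pair of maps $a(t,q,v)\in\mathbb R^d$ and $A(t,q,v)\in\mathbb R^{d\times d}$ on $\mathbb R\times\mathbb R^{2d}$ that are bounded by $R$ and $R$-Lipschitz. They need not be smooth.

**Theorem D.** Let $F:\mathbb R^{2d}\to\mathbb R^d$ be smooth, and let $R\ge1$, $e\ge0$, $0<\varepsilon\le1$. There is $V\in C^\infty(\mathbb R^d\times\mathbb R^2)$, with $0\le V\le e+5\varepsilon$ and $V(\cdot,0)$ constant, that has the following property.

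Let $(a,A)$ be any $R$-system and $T\le R$. Let $\bar q$ solve $\ddot q=a+AF(q,\dot q)$ on $[0,T]$, and put $\bar v=\dot{\bar q}$. Assume
$$|\bar q|,|\bar v|\le R,\qquad \int_0^tF(\bar q,\bar v)\cdot\bar v\,dt'\le e+\varepsilon\quad(0\le t\le T).$$
Then the solution of
$$\ddot q=a-A\nabla_qV,\qquad \ddot y=-\nabla_yV \tag{4}$$
with the same initial $(q,\dot q)$ and with $y(0)=\dot y(0)=0$ exists on $[0,T]$ and satisfies $|q-\bar q|+|\dot q-\bar v|\le\varepsilon$.

Sections 2–4 prove this theorem. The data $F,R,e,\varepsilon$ are fixed throughout. **All constants and choices are independent of the $R$-system and of the trajectory.**

### 2.1 The clock as independent variable

There is a constant $t_*\in(0,1]$ such that $\bar q$ extends to $[0,T+t_*]$ with $|\bar q|,|\bar v|\le R+1$ and with work at most $e+2\varepsilon$. Put

$$E_0=e+3\varepsilon,\qquad \bar E(t)=E_0-\int_0^tF\cdot\bar v\,dt',\qquad z=\int_0^t\sqrt{2\bar E}\,dt'.$$

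There are constants $E_1$ and $Z$ such that $\varepsilon\le\bar E\le E_1$ and $z$ ranges over an interval $[0,Z']$ with $Z'\le Z$.

Write $X=(t,q,v,E)$. For $i=0,1,2$ define

$$K_i=\Big\{X:\ |q|,|v|\le R+1+i,\ \ \frac{\varepsilon}{1+i}\le E\le E_1+i\Big\}.$$

For $\Gamma\in\mathbb R^d$ put

$$b_0(X)=\frac{(1,\,v,\,a,\,0)}{\sqrt{2E}},\qquad b_1(X)\Gamma=(0,\,0,\,A\Gamma,\,-v\cdot\Gamma).$$

The maps $b_0,b_1$ are bounded and Lipschitz on $K_2$.

A **law** is a smooth map $G(z,q,v,E)\in\mathbb R^d$, defined for $E>0$. A **$G$-trajectory** is a solution of

$$\frac{dX}{dz}=b_0(X)+b_1(X)\,G(z,q,v,E).$$

The reference motion, parametrized by $z$, is a $\bar G$-trajectory in $K_0$, where

$$\bar G(q,v,E)=F(q,v)/\sqrt{2E}.$$

### 2.2 A comparison lemma

Given $\delta>0$, we call $[j\delta,(j+1)\delta]$ the $j$-th **cell**.

**Lemma 1.** For each law $G$ there is $C_G\ge1$ with the following property. Let $\eta,\delta\in(0,1]$, $M\ge1$ and $Z'\le Z$. Let $\bar X$ be a $G$-trajectory and $X$ a $C^1$ curve, both defined on $[0,Z']$ and lying in $K_2$. Suppose a continuous function $\Gamma(z)$ satisfies:

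1. $|dX/dz-b_0(X)-b_1(X)\Gamma|\le\eta$;
2. the integral of $|\Gamma|$ over the part of any cell in $[0,Z']$ is at most $M\delta$;
3. $\big|\int_{\text{cell }j}\Gamma\,dz-\delta\,G(j\delta,X(j\delta))\big|\le\eta\delta$ for each cell contained in $[0,Z']$.

Then $|X-\bar X|\le C_G\big(|X(0)-\bar X(0)|+\eta+M^2\delta\big)$ on $[0,Z']$.

*Proof.* In this proof the implied constants depend only on $G$ and the fixed data. Within a cell, $X$ changes by $O(M\delta)$. Freezing $b_1$ and $G$ at the left endpoint of a complete cell gives

$$\int_{\text{cell}} b_1(X)\,(\Gamma-G(z,X))\,dz=O(\eta\delta+M^2\delta^2).$$

An incomplete cell contributes $O(M\delta)$. There are at most $Z/\delta$ complete cells, so

$$X(z)=X(0)+\int_0^z(b_0+b_1G)(z',X(z'))\,dz'+O(\eta+M^2\delta).$$

Gronwall's inequality finishes the proof. ∎

## 3. Removing the dependence on velocity

**Lemma 2.** For each $\eta>0$ there is a smooth map $\Phi(s,q,E,\theta)\in\mathbb R^d$, $1$-periodic in $s$ and $2\pi$-periodic in $\theta$, with the following property. For all $(q,v,E)$ allowed in $K_2$ and all $\theta_0\in\mathbb R$, the solution of

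$$\frac{dI}{ds}=\Phi(s,q,E,\theta_0-v\cdot I),\qquad I(0)=0 \tag{5}$$

satisfies $|I(1)-\bar G(q,v,E)|\le\eta$.

*Proof.* Regard $q,v,E,\theta_0$ as parameters, and put $\theta=\theta_0-v\cdot I$. A *move* is the time-one map of a vector field $I\mapsto g(\theta)\,\xi(q,E)$ on $\mathbb R^d$, where $g$ is $2\pi$-periodic and $\xi$ is vector-valued.

Every finite composition of moves is the time-one map of an equation of the form (5). Indeed, take $\Phi=\sum_l\chi_l(s)g_l(\theta)\xi_l(q,E)$. Here the $\chi_l$ are bump functions of integral one, with successive disjoint supports in $(0,1)$, extended periodically. So it suffices to approximate translation by $\bar G$ by compositions of moves.

Taking $g=1$ gives translation by any vector $\xi(q,E)$. Conjugating a move by a constant translation $\alpha$ replaces $g(\theta)$ by $g(\theta-\alpha\cdot v)$.

Now fix constants $\alpha,\xi\in\mathbb R^d$ and $\alpha_0\in\mathbb R$, and a function $c(q,E)$. Put $\psi=\alpha\cdot v+\alpha_0$. By the previous paragraph, the flows of

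$$Y_1=c\sin(\theta-\psi)\,\xi,\qquad Y_2=\cos\theta\;\xi$$

are compositions of moves. Since $\nabla_I\theta=-v$, their bracket is

$$
\begin{aligned}
DY_2\,Y_1-DY_1\,Y_2
&=c\,\big(\sin\theta\sin(\theta-\psi)+\cos\theta\cos(\theta-\psi)\big)(\xi\cdot v)\,\xi\\
&=c(q,E)\cos(\alpha\cdot v+\alpha_0)\,\xi\xi^{\mathsf T}v .
\end{aligned}\tag{6}
$$

This vector is independent of $I$ and $\theta_0$.

Flowing along $Y_1,Y_2,-Y_1,-Y_2$, each for time $n^{-1/2}$, translates by $1/n$ times (6), with error $O(n^{-3/2})$. The error is uniform in $I$ and in the parameters, because the fields and their $I$-derivatives are uniformly bounded. Repeating $n$ times gives translation by (6), with uniform error $O(n^{-1/2})$. By composition we can therefore approximate translation by $\bar G(q,0,E)$ plus any finite sum of vectors (6).

It remains to approximate $H=\bar G(q,v,E)-\bar G(q,0,E)$ by such sums. For $v\ne0$ we have $H=Sv$, where $S$ is the symmetric matrix

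$$S=\frac{Hv^{\mathsf T}+vH^{\mathsf T}}{|v|^2}-\frac{(H\cdot v)\,vv^{\mathsf T}}{|v|^4}.$$

Since $H=0$ at $v=0$, cutting off $S$ near $v=0$ changes $Sv$ as little as we wish. So we may take $S$ continuous.

Expand $S$ in a fixed basis of the symmetric matrices consisting of matrices $\xi\xi^{\mathsf T}$. By the Stone–Weierstrass theorem, each coefficient is a uniform limit of finite sums of functions $c(q,E)\cos(\alpha\cdot v+\alpha_0)$. ∎

**Proposition 3.** For each $\eta_1>0$ there is a law $G(z,q,E)$, independent of $v$, with the following property. If $\bar X$ is a $\bar G$-trajectory in $K_0$ on $[0,Z']$, where $Z'\le Z$, then the $G$-trajectory with the same initial value exists on $[0,Z']$, lies in $K_1$, and stays within $\eta_1$ of $\bar X$.

*Proof.* We may assume that $\eta_1$ is less than $1$ and less than the distance from $K_0$ to $\partial K_1$. Take $\Phi$ from Lemma 2 with $\eta=\eta_1/(3C_{\bar G})$, and set

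$$G(z,q,E)=\Phi(z/\delta,\,q,\,E,\,E/\delta).$$

On $K_2$ we have $|G|\le M$, with $M\geq 1$ independent of $\delta$.

Follow the $G$-trajectory $X$ while it stays in $K_1$. In cell $j$, put $X_j=X(j\delta)$ and

$$I(s)=\delta^{-1}\int_{j\delta}^{(j+s)\delta}G\,dz,\qquad 0\le s\le 1.$$

Then $X=X_j+O(\delta)$. The equation $dE/dz=-v\cdot G$ gives

$$E/\delta=E_j/\delta-v_j\cdot I(s)+O(\delta).$$

So $I$ solves (5) with parameters $q_j,v_j,E_j$ and $\theta_0=E_j/\delta$, up to an error $O(\delta)$. Gronwall's inequality yields $|I(1)-\bar G(X_j)|\le\eta+O(\delta)$.

For small $\delta$, Lemma 1 for the law $\bar G$ gives $|X-\bar X|\le C_{\bar G}(2\eta+M^2\delta)\le\eta_1$. In particular, $X$ never reaches $\partial K_1$. ∎

## 4. Construction of the potential

Fix $0<u_-<u_+$ such that $\sqrt{2E}$ lies in the open interval $(u_-,u_+)$ on $K_2$.

### 4.1 Two lemmas on linear oscillators

The first lemma provides a pulse whose recoil has a prescribed dependence on the speed $u$ and almost no dependence on the phase $\theta$.

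**Lemma 4.** Let $g\in C_c^\infty(0,\infty)$ be real and let $\eta>0$. There is a complex function $\beta\in C_c^\infty(0,\infty)$ with the following property. Put $p(\zeta,\theta)=\operatorname{Re}(\beta(\zeta)e^{i\theta})$. For all $u\in[u_-,u_+]$ and all $\theta$, the solution of
$$u^2W''+W=p(\zeta,\theta),\qquad W(0)=W'(0)=0$$
satisfies
$$\Big|\frac1u\int W\,\partial_\theta p\,d\zeta+g(u)^2\Big|\le\eta .$$

*Proof.* By Duhamel's formula, $u^{-1}\int W\partial_\theta p\,d\zeta$ equals

$$J(\beta)=\frac1{u^2}\int_0^\infty\sin(s/u)\int_{\mathbb R}\partial_\theta p(\zeta+s,\theta)\,p(\zeta,\theta)\,d\zeta\,ds .$$

This expression is invariant under translations of $\beta$. It is continuous in $\beta\in L^1(\mathbb R)$, uniformly in $u$ and $\theta$. So it suffices to find a Schwartz function with $J(\beta)=-g(u)^2$, and then to truncate and translate it.

Write $\hat\beta(\nu)=\int\beta(\zeta) e^{-i\nu\zeta}d\zeta$. Define $\hat\beta(\nu)=\sqrt8\,g(1/\nu)/\nu$ for $\nu>0$, and $\hat\beta(\nu)=0$ otherwise. The inner integral in $J$ is

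$$\tfrac12\operatorname{Re}\Big(i\int\beta(\zeta+s)\overline{\beta(\zeta)}\,d\zeta\Big)+\tfrac12\operatorname{Re}\Big(ie^{2i\theta}\int\beta(\zeta+s)\beta(\zeta)\,d\zeta\Big).$$

The second term vanishes because $\hat\beta(\nu)\hat\beta(-\nu)\equiv0$. By Plancherel's theorem, the first term equals
$$-\frac1{4\pi}\int_0^\infty|\hat\beta(\nu)|^2\sin(\nu s)\,d\nu .$$
The inversion formula for the sine transform now gives $J(\beta)=-|\hat\beta(1/u)|^2/(8u^2)=-g(u)^2$. ∎

**Lemma 5.** For each $\Lambda>1$ there are $\ell>0$ and a smooth $\Omega:\mathbb R\to[1/\Lambda,1]$, equal to $1$ for $\zeta\le0$ and to $1/\Lambda$ for $\zeta\ge\ell$, with the following property. For $u\in[u_-,u_+]$, every solution of $uW'=P$, $uP'=-\Omega^2W$ satisfies

$$P(\ell)^2+\Lambda^{-2}W(\ell)^2\le\frac2\Lambda\big(P(0)^2+W(0)^2\big).$$

*Proof.* Take $\Omega(\zeta)=\Omega_*(\zeta/\ell)$ for a fixed profile $\Omega_*$. The quantity

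$$\mathcal J=\frac{P^2}{\Omega}+\Omega W^2+\frac{u\Omega'}{\Omega^2}\,WP$$

satisfies $\mathcal J'=u\,(\Omega'/\Omega^2)'\,WP$. For large $\ell$ we have $|WP|\le \mathcal J$, and hence $|\mathcal J'|\le C\ell^{-2}\mathcal J$. Thus $\mathcal J(\ell)\le e^{C/\ell}\mathcal J(0)\le2\mathcal J(0)$. Since $\Omega'$ vanishes at both ends, this is the claim. ∎

### 4.2 The channel

Write $y=(z,w)$. For a solution of (4) with potential $U$, put $E=\frac12|\dot y|^2+U$ and $X=(t,q,\dot q,E)$. Then $\dot E=\dot q\cdot\nabla_qU$. As long as $u=\dot z>0$, we therefore have the exact equation

$$\frac{dX}{dz}=\frac{\sqrt{2E}}{u}\,b_0(X)+b_1(X)\Gamma,\qquad \Gamma=-\frac{\nabla_qU}{u}. \tag{7}$$

**Proposition 6.** Let $G(z,q,E)$ be a law independent of $v$. For every sufficiently small $\eta>0$ there is $U\in C^\infty(\mathbb R^d\times\mathbb R^2)$ with the following properties.

1. $|U|\le\varepsilon/2$. For $z\le0$, $U$ is an even function of $w$ alone and vanishes at $w=0$.
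2. Let $\bar X$ be a $G$-trajectory in $K_1$ on $[0,Z']$, where $Z'\le Z$. Suppose a solution of (4) with potential $U$ has, at some instant,
$$z=w=\dot w=0,\qquad \dot z>0,\qquad |X-\bar X(0)|\le\eta.$$
Then $z$ increases up to $Z'$, and $|X(z)-\bar X(z)|\le6C_G\eta$ on $[0,Z']$.

*Proof.* Take $\eta\le1/4$ so small that $6C_G\eta$ is less than the distance from $K_1$ to $\partial K_2$.

**Step 1: the shapes of the gates.** Choose $N$, functions $\rho_i\in C_c^\infty(\mathbb R\times\mathbb R^d;[0,1])$ and $g_i\in C_c^\infty(0,\infty)$, and vectors $\xi_i\in\mathbb R^d$ such that

$$\Big|G(z,q,E)+\sum_{i=1}^N\rho_i(z,q)^2\,g_i\big(\sqrt{2E}\big)^2\,\xi_i\Big|\le\eta\quad\text{on }[0,Z]\times K_2. \tag{8}$$

To obtain them, multiply two fine partitions of unity consisting of squares, one in $(z,q)$ and one in $\sqrt{2E}$. Let $-\xi_i$ be a value of $G$ on the support of the $i$-th product.

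Apply Lemma 4 to $g_i$ with accuracy $\eta/(N(1+|\xi_i|))$, obtaining $\beta_i$ and $p_i$. Choose $\ell_0$ so that all $\beta_i$ are supported in $(0,\ell_0)$. Choose $\mu\in(0,1]$ with

$$\frac{\mu}{u_-}\sum_i|\xi_i|\,\|\beta_i\|_{L^1}\le\eta, \tag{9}$$

and put

$$M_0=1+\frac{\max_i\|\beta_i\|_{L^1}}{u_-},\qquad\Lambda=\frac{8M_0^2}{\mu^2}.$$

Take $\Omega$ and $\ell$ from Lemma 5, and translate $\Omega$ so that it varies on $[\ell_0,\ell_0+\ell]$. Put $\ell_1=\ell_0+\ell+1$.

These data are now fixed. The remaining small parameter is $\kappa>0$. The constants in $O(\cdot)$ may depend on the fixed data. They do not depend on $\kappa$, or on the gate number $n$ and the widths $\tau_n$ introduced next.

**Step 2: the potential.** Put $\delta=\kappa^3$. For integers $0\le j\le Z/\delta$ and $1\le i\le N$, put

$$n=jN+i,\qquad z_n=j\delta+\frac{(i-1)\delta}{N},\qquad\tau_n=\tau_1\Lambda^{n-1}.$$

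There are finitely many such $n$. We can therefore choose $\tau_1>0$ so small that $\ell_1\tau_n<\delta/N$ for all of them.

Gate $n$ is the slab $z_n\le z\le z_n+\ell_1\tau_n$. The gates are disjoint, and each cell contains $N$ of them. On gate $n$ set

$$\zeta=\frac{z-z_n}{\tau_n},\qquad W=\frac w{\tau_n},\qquad\theta=\frac{\kappa\,\xi_i\cdot q}{\tau_n},$$

and define

$$\tilde U=\tfrac12\,\Omega(\zeta)^2\,W^2-\kappa\,\rho_i(j\delta,q)\,W\,p_i(\zeta,\theta). \tag{10}$$

After gate $n$, and before the next gate if there is one, set $\tilde U=w^2/(2\Lambda^2\tau_n^2)$. For $z\le0$ set $\tilde U=w^2/(2\tau_1^2)$. These formulas agree near the ends of each gate, so $\tilde U$ is smooth.

Finally put $U=\chi(\tilde U)$, where $\chi$ is smooth, $|\chi|\le\varepsilon/2$, and $\chi(s)=s$ for $|s|\le\varepsilon/4$. This gives property 1.

We analyse the motion in the potential $\tilde U$ and show that $\tilde U=O(\kappa^2)$ along it. For small $\kappa$ it is then also the motion in $U$. In Steps 3 and 4 we work on any interval $[0,z_*]\subset[0,Z']$ on which the solution exists, $X\in K_2$ and $u\in[u_-,u_+]$.

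**Step 3: passage through a gate.** Put $P=\dot w$. We prove by induction that at the entrance of each gate

$$W^2+P^2\le\mu^2\kappa^2. \tag{11}$$

This holds at the first gate, where $W=P=0$. Assume it at gate $n$, and drop the index $i$. Inside the gate,

$$u\frac{dW}{d\zeta}=P,\qquad u\frac{dP}{d\zeta}=-\Omega^2W+\kappa\rho\,p(\zeta,\theta). \tag{12}$$

Since $0\le\zeta\le\ell_1$, Gronwall's inequality gives $W,P=O(\kappa)$. Hence $\tilde U=O(\kappa^2)$. From $u^2=2E-P^2-2\tilde U$ we obtain

$$u=\sqrt{2E}+O(\kappa^2). \tag{13}$$

Differentiating (10) in $q$ and using $dz=\tau_n\,d\zeta$ gives

$$\Gamma\,dz=\Big(\frac{\kappa^2\rho\,W\,\partial_\theta p}{u}\,\xi+O(\kappa^2\tau_n)\Big)d\zeta . \tag{14}$$

Since $\tau_n\le\kappa^3$, the integral of $|\Gamma|$ over the gate is $O(\kappa^3)$. The estimates so far also hold in a gate that is only partly traversed.

It follows that, within the gate, $E$ changes by $O(\kappa^3)$, the quantities $q$ and $\rho$ change by $O(\tau_n)$, and $\theta$ changes by $O(\kappa)$. Let $\rho^\circ$, $\theta^\circ$ and $u^\circ$ be the values of $\rho$, $\theta$ and $\sqrt{2E}$ at the entrance. By (12), (13) and Gronwall's inequality,

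$$(W,P)=\kappa\,(W^\circ,P^\circ)+O(\kappa^2). \tag{15}$$

Here $(W^\circ,P^\circ)$ has the same entrance value as $(W,P)/\kappa$ and solves the frozen system

$$u^\circ\frac{dW^\circ}{d\zeta}=P^\circ,\qquad u^\circ\frac{dP^\circ}{d\zeta}=-\Omega^2W^\circ+\rho^\circ p(\zeta,\theta^\circ).$$

On $[0,\ell_0]$ we have $\Omega=1$. There $W^\circ$ is $\rho^\circ$ times the solution in Lemma 4, plus a free oscillation of amplitude at most $\mu$. Substituting into (14) gives

$$\Big|\int_{\text{gate }n}\Gamma\,dz+\delta\,(\rho^\circ)^2g(u^\circ)^2\,\xi\Big|\le\delta\Big(\frac\eta N+\frac{\mu\,|\xi|\,\|\beta\|_{L^1}}{u_-}+O(\kappa)\Big). \tag{16}$$

At $\zeta=\ell_0$ the vector $(W^\circ,P^\circ)$ has length at most $\mu+\|\beta\|_{L^1}/u_-\le M_0$. So Lemma 5 gives, at the exit,

$$(P^\circ)^2+(W^\circ/\Lambda)^2\le 2M_0^2/\Lambda=\mu^2/4 .$$

By (15), for small $\kappa$ we have $P^2+(W/\Lambda)^2\le\mu^2\kappa^2$ at the exit.

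Now $W/\Lambda=w/\tau_{n+1}$. Between the gates $\ddot w=-w/\tau_{n+1}^2$, so $P^2+(w/\tau_{n+1})^2$ is exactly conserved. This proves (11) at gate $n+1$. The required smallness of $\kappa$ does not depend on $n$. Between the gates we also have $\Gamma=0$, $\tilde U=O(\kappa^2)$ and (13).

**Step 4: comparison.** We verify the hypotheses of Lemma 1.

By (7) and (13), hypothesis 1 holds with error $O(\kappa^2)$. Each cell contains $N$ gates, so hypothesis 2 holds with $M$ independent of $\kappa$. In particular, $q$ and $E$ change by $O(\delta)$ within a cell. Summing (16) over a complete cell and using (8) and (9) gives

$$\Big|\int_{\text{cell }j}\Gamma\,dz-\delta\,G(j\delta,X(j\delta))\Big|\le\delta\,(3\eta+O(\kappa)).$$

For small $\kappa$, Lemma 1 applies with $4\eta$ in place of $\eta$. It yields

$$|X-\bar X|\le C_G(\eta+4\eta+M^2\delta)\le6C_G\eta\quad\text{on }[0,z_*].$$

Thus $X$ stays a fixed distance from $\partial K_2$. By (13), $u$ stays a fixed distance from $u_\pm$, and $w,\dot w$ stay bounded. The solution therefore continues, with the same estimates, up to $z=Z'$. ∎

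### 4.3 Proof of Theorem D

Choose $\eta_1$ small and take $G$ from Proposition 3. Then take $U$ from Proposition 6, with $\eta$ so small that $6C_G\eta\le\eta_1$.

It remains to launch the particle. Choose a smooth function $\Psi:\mathbb R\to[0,E_0+\varepsilon]$ with $\Psi=0$ on $[0,\infty)$, $\Psi(-1)=E_0$, and $\Psi'<0$ on $[-1,0)$. Put

$$V=U+\Psi(z/\lambda)+\varepsilon/2,$$

so that $0\le V\le E_0+2\varepsilon=e+5\varepsilon$. Start the particle at rest at $(z,w)=(-\lambda,0)$. A translation of $z$ makes this point the origin, and the value of $V$ there does not depend on $q$.

While $z\le0$, the particle exerts no force on $q$, and $w$ remains zero. It reaches $z=0$ at a time proportional to $\lambda$, with $\frac12\dot z^2=E_0$. For small $\lambda$, Proposition 6 then applies, with the $G$-trajectory supplied by Proposition 3.

Consequently $X(z)$ stays within $2\eta_1$ of the reference motion on $[0,Z']$. This includes the time component. If $2\eta_1\le t_*$, the solution therefore exists at least until time $T$.

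The reference motion $(\bar q,\bar v)$ is Lipschitz in $t$, with a uniform constant. Comparing the two motions at equal times gives an error $O(\eta_1+\lambda)$ on $[0,T]$, with a constant depending only on the fixed data and $\Psi$. This is at most $\varepsilon$ if $\eta_1$ and $\lambda$ are small. ∎

## 5. Proofs of Theorems A and B

Embed $Q$ as a closed submanifold of $\mathbb R^{d_0}$, and identify $T^*Q$ with $TQ$ by the induced metric. If a host is subjected to an additional force $\mathcal F\in\mathbb R^{d_0}$, restricted to $T_qQ$, its equation takes the form

$$\ddot q=a(t,q,\dot q)+A(q,\dot q)\,\mathcal F .$$

Here $a$ and $A$ are smooth on $\mathbb R\times TQ$. The symmetric matrix $A$ is the inverse of the velocity Hessian of $L$ on $T_qQ$, and it is zero on the normal space.

Let $\Pi(q)$ be the orthogonal projection onto the orthogonal complement of $\Sigma_q$ in $T_qQ$. Its range is identified with $\Sigma_q^\circ$. Extend $\Pi$, $h$ and $\varphi$ smoothly to the ambient Euclidean spaces.

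Consider a host and a solution $(\bar q,\bar x)$ of (2) on $[0,T]$, with $\bar v=\dot{\bar q}$. Its *tube* is the set of $(t,q,v)\in[0,T]\times TQ$ with $|q-\bar q(t)|+|v-\bar v(t)|\le1$. Call the solution **$k$-tame** if:

* $T\le k$ and $|\bar q|,|\bar v|,|\bar x|\le k$;
* on the tube, $(a,A)$ agrees with a $k$-system;
* on the tube, $A\ge1/k$ on $T_qQ$.

Fix a host, a time $T$ and a compact set of initial data as in the definition of a realization. Then all the corresponding solutions are $k$-tame for large $k$. To see this, extend $a$ and $A$ smoothly and cut them off outside a compact set containing all the tubes.

### 5.1 Replacing the coupling by a force law

**Lemma 7.** There is a constant $C_k$ such that the following holds for all sufficiently large $\gamma$, depending on $k$. Given a $k$-tame solution, the solution of

$$\ddot q=a+A\big(h(q,\dot q,x)-\gamma\,\Pi(q)\dot q\big),\qquad\ddot x=-\gamma\big(\dot x-\varphi(q,\dot q,x)\big) \tag{17}$$

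with the same initial $(q,\dot q)$ and with $x(0)=\dot x(0)=0$ exists on $[0,T]$. It satisfies

$$|q-\bar q|+|\dot q-\bar v|+|x-\bar x|\le C_k/\gamma,\qquad|\dot x|\le C_k .$$

*Proof.* Put $v=\dot q$. We work while $(t,q,v)$ is in the tube and $|x-\bar x|\le1$. Constants depend only on $k$ and the coupling.

We have $\dot x(t)=\int_0^t\gamma e^{-\gamma(t-s)}\varphi\,ds$, so $\dot x$ is bounded. Integrating the second equation in (17) gives

$$x(t)=\int_0^t\varphi\,ds+O(1/\gamma). \tag{18}$$

Put $\sigma=\Pi v$ and $\lambda=-\gamma\sigma$. Then $\sigma(0)=0$ and

$$\dot\sigma=(D\Pi(q)v)\,v+\Pi(a+Ah)+\Pi A\lambda . \tag{19}$$

Since $\sigma\cdot A\sigma\ge|\sigma|^2/k$, we get $\frac12\frac d{dt}|\sigma|^2\le C|\sigma|-\frac\gamma k|\sigma|^2$. Hence $\sigma=O(1/\gamma)$, and $\lambda$ and $\dot v$ are bounded.

Let $S=(\Pi A\Pi+1-\Pi)^{-1}\Pi$. This matrix inverts $\Pi A\Pi$ on the range of $\Pi$, and it is bounded and Lipschitz on the tube. Applying it to (19) gives

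$$\lambda=\lambda_0+S\dot\sigma,\qquad\text{where}\quad\lambda_0(t,q,v,x)=-S\big((D\Pi(q)v)\,v+a+Ah\big).$$

Along the motion, $AS$ is Lipschitz in $t$, uniformly in $\gamma$. Integration by parts therefore gives $\int_0^tAS\dot\sigma\,ds=O(1/\gamma)$. Thus

$$v(t)=v(0)+\int_0^t\big(a+A(h+\lambda_0)\big)\,ds+O(1/\gamma). \tag{20}$$

For the solution of (2), identity (19) holds with $\sigma\equiv0$ and with $\lambda$ equal to the constraint reaction. So that reaction is $\lambda_0$, and $(\bar q,\bar v,\bar x)$ satisfies (18) and (20) without the error terms.

Gronwall's inequality gives the stated bound. For large $\gamma$, this bound keeps the solution inside the region in which we worked. ∎

### 5.2 Existence of the realization

Let $e=e(\mathcal C)<\infty$ and $\varepsilon=1/(5k)$. Introduce the variable $\tilde x=\nu x$, where $\nu>0$ is small. In the variables $(q,\tilde x)\in\mathbb R^{d_0+r}$, system (17) has the form treated in Theorem D. The system is $\big((a,0),\operatorname{diag}(A,1)\big)$, and the force law is

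$$F=\Big(h(q,v,\tilde x/\nu)-\gamma\,\Pi v,\ \ -\gamma\big(\dot{\tilde x}-\nu\,\varphi(q,v,\tilde x/\nu)\big)\Big).$$

The second component equals $\ddot{\tilde x}$ along (17). So the work done by $F$ up to time $t$ is

$$\int_0^th\cdot v\,ds-\gamma\int_0^t|\Pi v|^2ds+\tfrac12\nu^2|\dot x(t)|^2 .$$

By Lemma 7 and the definition of $e$, this is at most $e+O(1/\gamma)+O(\nu^2)$, uniformly over all $k$-tame solutions.

Fix $\gamma$ and $\nu$, depending only on $k$ and the coupling, so that the work is at most $e+\varepsilon$ and $C_k/\gamma\le\varepsilon$. Apply Theorem D, with $R$ large enough in terms of $k$, to the $k$-systems in the definition of tameness. Let $V_k$ be the restriction of the resulting potential to $Q\times\mathbb R^r\times\mathbb R^2$. Then $0\le V_k\le e+1/k$. The $r+2$ hidden coordinates $(\tilde x,z,w)$ have unit mass and start at rest at the origin.

While the solution of (3) remains in the tube, it coincides by uniqueness with the solution in Theorem D. Hence

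$$|q_k-\bar q|+|\dot q_k-\bar v|\le2\varepsilon<1/k .$$

So it never leaves the tube, and it exists on $[0,T]$. Since every solution under consideration is $k$-tame for large $k$, the sequence $V_k$ is a realization.

### 5.3 The energy bound

Let $V_k$ be any realization. Put $\mathcal E_k=\frac12|\dot y_k|^2+V_k\ge0$, and let $E_L=\langle\partial L/\partial v,v\rangle-L$ be the energy of the host. Then

$$\tfrac d{dt}(E_L+\mathcal E_k)=\langle f,\dot q_k\rangle\ \text{ along (3)},\qquad \tfrac d{dt}E_L=\langle f+h,\dot q\rangle\ \text{ along (2)}.$$

Convergence of positions and velocities therefore implies

$$\mathcal E_k(t)-V_k(q(0),0)\ \longrightarrow\ -\int_0^t\langle h,\dot q\rangle\,ds\qquad\text{uniformly.} \tag{21}$$

Every path allowed in the definition of $e(\mathcal C)$ solves (2) for some host: choose any admissible $L$, and choose $f$ equal to $[L]-h$ along the graph of the path. Since $\mathcal E_k\ge0$, (21) gives

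$$\liminf_kV_k(q(0),0)\ge\int_0^T\langle h,\dot q\rangle\,dt .$$

Taking the supremum over paths completes the proof of Theorem B. ∎

### 5.4 Theorem A and the Corollary

For $h=i_vB$ we have $r=0$ and $\langle h,v\rangle=0$, so $e=0$. Section 5.2 provides the realization, and $V_k(\cdot,0)$ is constant by Theorem D. By (21), $\mathcal E_k\to0$ uniformly. Hence $\dot y_k\to0$ and $y_k\to0$ uniformly. This proves Theorem A. ∎

For the Corollary, take $B=0$ and $k>2$, and put

$$c_k=1+2V_k(\cdot,0)-2V_k,\qquad g_k=c_k\,(g+|dy|^2).$$

Then $c_k\to1$ uniformly, and $c_k=1$ at $y=0$. The motions (3) with $|v|_g=1$ all have energy $\frac12+V_k(\cdot,0)$. By the Jacobi–Maupertuis principle they are geodesics of $g_k$, with arclength element $c_k\,dt$. The claim follows from Theorem A, applied on a slightly longer time interval. ∎

## 6. Proof of Theorem C

The case $m_k=0$ is included in the case $m_k=1$, by taking $V_k$ independent of $y$. Suppose that $V_k(q,y)$, with $y\in\mathbb R$, realizes $h=-v$, and that $\sup V_k\to0$. Take the host $L=\frac12(v^2-q^2)$, $f=0$. Put $\varrho^2=q^2+v^2$ and $u=\dot y$.

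**A loop of initial data.** For large $k$, let $q_-<0<q_+$ be the zeros of $1-q^2-2V_k(q,0)$ nearest to $0$. Let $\mathcal L_k$ be the loop

$$v=\pm\sqrt{1-q^2-2V_k(q,0)},\qquad q_-\le q\le q_+ .$$

It winds once around the origin, and $\varrho\to1$ uniformly on it. The solutions of (3) starting on $\mathcal L_k$ satisfy

$$\varrho^2+u^2+2V_k=1. \tag{22}$$

On any fixed time interval they are uniformly approximated by motions of the damped oscillator $\ddot q+\dot q+q=0$ that start on the unit circle.

For those limit motions, the radius $\bar\varrho(t)$ decreases strictly to $0$. Hence $\bar y(t)=\int_0^t\sqrt{1-\bar\varrho^2}\,ds$ increases strictly to infinity. By compactness of the circle, we can choose $0<y_0<y_1$, $c<1$ and $T$ such that every limit motion satisfies

$$\bar\varrho>\tfrac12\ \text{ if }\bar y\le2y_0,\qquad\bar\varrho<c\ \text{ if }\bar y\ge\tfrac12y_0,\qquad\bar\varrho<\tfrac14\ \text{ if }\bar y\ge\tfrac12y_1,\qquad\bar y(T)>y_1 .$$

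**The hidden coordinate becomes monotone.** By (22), $|u|-\sqrt{1-\bar\varrho^2}\to0$ uniformly on $[0,T]$. So for large $k$, the sign of $u(T)$ is constant on the connected loop $\mathcal L_k$. Replacing $y$ by $-y$ if necessary, we take this sign to be positive.

For each $s>0$ and large $k$, the velocity $u$ does not vanish on $[s,T]$, so it is positive there. It follows that $y-\bar y\to0$ uniformly on $[0,T]$.

Fix a large $k$. Each motion starting on $\mathcal L_k$ crosses each level $y\in[y_0,y_1]$ exactly once during $[0,T]$, with $u>0$. The values of $(q,v)$ at the crossing form a continuous loop $\mathcal L^y$ in the disc $\varrho<c$. The loop $\mathcal L^{y_0}$ is homotopic to $\mathcal L_k$ within $\varrho>\frac12$. The loop $\mathcal L^{y_1}$ lies in $\varrho<\frac14$.

**Conservation of area.** On the energy level (22), with $y$ as independent variable, the equations for $(q,v)$ are Hamiltonian. The Hamiltonian is

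$$-\sqrt{1-q^2-v^2-2V_k(q,y)} .$$

Cut it off outside the disc $\varrho\le c$, within the region where the radicand is positive. Its flow from $y_0$ to $y_1$ is then an area-preserving diffeomorphism of the plane that carries $\mathcal L^{y_0}$ to $\mathcal L^{y_1}$.

The loop $\mathcal L^{y_0}$ has nonzero winding number about every point of the disc $\varrho\le\frac12$. So $\mathcal L^{y_1}$ has nonzero winding number about the images of those points. The images therefore lie in the disc $\varrho<\frac14$. This contradicts preservation of area. ∎

## 7. Scope of the results

The convergence holds on every finite time interval on which the limit motion exists. We make no claim that is uniform for all time.

The potentials have very fine structure, and the hidden particles start in a prescribed state. The theorems are therefore zero-temperature statements. They do not conflict with the finite-temperature restrictions found in [JBR].

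Hosts are assumed regular, so the degenerate Lagrangians also considered in [JY] are not covered as hosts.

Theorem C shows that two hidden degrees of freedom are necessary for the class of passive couplings. We do not know whether one suffices for the lossless couplings of Theorem A.
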